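\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{proofof}[1]{\begin{proof}[Proof of #1]}{\end{proof}}

\newcommand{\eps}{\epsilon}
\newcommand{\A}{\mathcal{A}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Prof}{\mathcal{P}}
\newcommand{\Wel}{\operatorname{Wel}}
\newcommand{\Rev}{\operatorname{Rev}}

\begin{document}

\title{Welfare and Revenue in Envy-free Contracts:\\ Tight Approximation Thresholds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how well envy-free contracts for unit-demand agents can be approximated. Let $k$ bound the number of tasks in which an agent is interested, and let $\Delta$ bound the ratio between the success probabilities of two agents interested in the same task. For welfare, the threshold is exactly $\Delta$ for every $k\ge3$: a polynomial-time algorithm finds an exactly envy-free contract with a $1/\Delta$ fraction of the first-best welfare, and every smaller ratio is NP-hard. For revenue, the threshold is $\Theta(\Delta+\log k)$, so the two sources of loss add rather than multiply. Our algorithm loses a factor of $\Delta+\ln k+O(\sqrt\Delta)$ against the first best, which is the price of fairness up to the lower-order term. It computes a single competitive equilibrium, in a market where each agent has $k+1$ copies with different price sensitivities. For classical envy-free pricing with unit supply, we obtain a $(1+\ln k)$-approximation, even for gross substitutes buyers, and show that the ratio $\ln k-O(\ln\ln k)$ is NP-hard.
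\end{abstract}

\section{Introduction}

A principal who cannot observe effort must motivate agents by paying for results. Algorithmic contract theory asks how such payments can be computed and how much simple payment rules lose \citep{DFT24}. When several agents work for the same principal, they also compare their terms. \citet{CCL25} formalize this concern through \emph{envy-free} (EF) contracts: every task carries a share of its reward, and no agent may prefer the tasks and shares given to someone else.

\citet{CCY26} study welfare maximization in this model when each agent performs at most one task. They isolate two features of an instance. The first is \emph{sparsity}: the problem is polynomial-time solvable if every agent is interested in at most two tasks, and NP-hard with three. The second is \emph{heterogeneity}: if all success probabilities coincide and so do all rewards, the problem is equivalent to envy-free pricing, where welfare is easy to maximize and revenue is NP-hard.

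These results concern exact optimization, and they give no guarantee outside the two tractable cases. In this paper, we ask how much welfare and revenue a principal can secure in polynomial time on an arbitrary instance, and how the answer depends on sparsity and heterogeneity. We measure sparsity by the largest number $k$ of tasks in which one agent is interested. We measure heterogeneity by the largest ratio $\Delta$ between the success probabilities of two agents interested in the same task. Costs and rewards are unrestricted, and a task may attract any number of agents.

\subsection{Our Results and Proof Strategy}

All our algorithms are deterministic and return exactly envy-free contracts. Their guarantees hold against the \emph{first best} $W^*$, the largest welfare or revenue available when envy is ignored. Our hardness results hold against the weaker benchmark of the best envy-free contract.

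\paragraph{The threshold for welfare.} Once three interests are allowed, heterogeneity alone determines the approximability of welfare.

\vspace{2mm}
\noindent\textbf{Theorem 1. (Theorems~\ref{thm:welfare} and~\ref{thm:three})} \emph{An envy-free contract with welfare at least $W^*/\Delta$ can be computed in polynomial time. For every $\Delta>1$, approximating the optimal envy-free welfare within any fixed factor smaller than $\Delta$ is NP-hard, even if $k=3$.}
\vspace{2mm}

The algorithm outputs a competitive equilibrium, so the theorem says that no efficient method has a better worst-case guarantee than letting the market clear. The lower bound reduces from Label Cover. Each valuable task has a productive agent and a less productive agent who accepts a slightly smaller share. The productive agent can receive the task only if the other is compensated with a task that encodes a label. With three interests, conflicts between labels must be passed along chains of envious agents, and the principal can break such a chain with a spare task. We therefore arrange the construction in layers of rapidly growing size, so that the spare tasks of early layers can break few chains in later ones.

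\paragraph{The threshold for revenue.} Our main algorithmic result concerns the principal's own objective.

\vspace{2mm}
\noindent\textbf{Theorem 2. (Theorems~\ref{thm:revenue}, \ref{thm:three} and~\ref{thm:logk}, Proposition~\ref{prop:pof})} \emph{An envy-free contract with revenue at least $W^*/(\Delta+\ln k+4\sqrt\Delta+4)$ can be computed in polynomial time. The price of fairness for revenue is at least $\Delta+\ln k-\ln\Delta-1$. For $k\ge3$, unless $\mathrm P=\mathrm{NP}$, no polynomial-time algorithm has an approximation ratio below $\max\{\Delta,\ \ln k-O(\ln\ln k)\}$.}
\vspace{2mm}

A standard way to turn welfare into revenue is to try many reserve prices and clear the market at each. With heterogeneous agents, less productive agents can displace more productive ones at every price level, so a level-by-level analysis loses a factor of $\Delta$ each time. We clear all levels at once. Each agent is replaced by $k+1$ copies, and copy $\ell$ perceives every price as multiplied by a number $\theta_\ell$. One equilibrium of this market contains $k+1$ envy-free contracts on disjoint sets of tasks. Their price vectors are proportional, so the agents' utilities telescope into revenue with no loss from heterogeneity. The remaining loss at level $\ell$ is $\Delta/\theta_\ell$, and these terms form a convergent sum.

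Theorem 2 determines the price of fairness up to a factor $1+o(1)$ as $\Delta+k$ grows. It does the same for the computational threshold whenever one of $\Delta$ and $\ln k$ dominates the other. When they are comparable, a factor of at most $2+o(1)$ remains between our algorithm and our hardness bound.

\paragraph{Envy-free pricing with sparse interests.} \citet{CD10} show that unit-demand, unit-supply envy-free pricing is tractable with two interests per buyer and NP-hard with three. We determine how its approximability grows with the number of interests.

\vspace{2mm}
\noindent\textbf{Theorem 3. (Theorems~\ref{thm:pricing} and~\ref{thm:logk})} \emph{Revenue-maximizing envy-free pricing with unit supply and $k$ interests per buyer has a polynomial-time $(1+\ln k)$-approximation, even for gross substitutes buyers. For large $k$, the ratio $\ln k-O(\ln\ln k)$ is NP-hard, even for unit-demand buyers.}

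\subsection{Related Work}

\paragraph{Fair contract design.} For agents who may receive many tasks, constant-factor approximation is NP-hard for revenue \citep{CCL25} and for welfare \citep{CCY26}. \citet{CCL25} also show that the price of fairness is unbounded with two agents and one task. Our lower bounds build on a pair of agents of this kind, and on the way the $3$-SAT reduction of \citet{CCY26} uses an agent with zero utility to forbid other assignments. \citet{CCL26} study subsidies as a way to bound the price of fairness. We know of no earlier approximation guarantee for exactly envy-free contracts with heterogeneous unit-demand agents. In the different setting of team production, \citet{FGPS26} study equal pay, and \citet{BDLPR26} find that the spread of success probabilities governs the loss from anonymous contracts.

\paragraph{Envy-free pricing.} \citet{GHKKKM05} give an $O(\log n)$-approximation for $n$ unit-demand buyers, using equilibria with a common reserve price. To our knowledge, no $o(k)$ guarantee independent of the market size was known for unit supply. With unlimited supply none is possible, since the ratio $k^{1-\eps}$ is hard unless $\mathrm{NP}=\mathrm{ZPP}$ \citep{CLN13}. Like the reductions of \citet{Briest08} and \citet{CCKK12}, ours uses many budget levels of equal total value. Bounding the fall in utility by revenue as prices are scaled is an established technique \citep{BBM08,CTT19}. What we add is the market of copies, which chooses the prices to be scaled so that supply is respected at every scale. Pricing a subset of items at their marginal values appears in \citet{BNP14}, who obtain a bound logarithmic in the number of items for one submodular buyer.

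\paragraph{Matching markets.} Contracts form a matching market whose utilities are linear in prices, with a different slope for each pair. Such markets generalize the assignment game \citep{SS71} and have competitive equilibria \citep{Quinzii84,DG85}. \citet{DHW15} present a polynomial-time mechanism for them, whereas \citet{ABR19} give an approximation scheme and describe exact polynomial-time computation as unknown. We need exact equilibria in time polynomial in the input length. Appendix~\ref{app:eq} proves this for completeness, and we do not count it among our results.

\section{Model}

We use the unit-demand model of \citet{CCY26}. There is a set $\A$ of agents and a set $\T$ of tasks. By exerting effort on task $j$ at cost $c_{i,j}\ge0$, agent $i$ succeeds with probability $p_{i,j}\in[0,1]$, and success earns the principal $r_j\ge0$. Without effort the task fails. All data are rational. Write
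\[
q_{i,j}=p_{i,j}r_j,\qquad W_{i,j}=q_{i,j}-c_{i,j}.
\]
A contract pays a share $\alpha_j\in[0,1]$ of the reward upon success. We call the retained share $x_j=1-\alpha_j$ the \emph{price} of task $j$. The utility of effort is
\[
U_{i,j}(x_j)=\alpha_jq_{i,j}-c_{i,j}=W_{i,j}-q_{i,j}x_j .
\]

An \emph{outcome} $(M,x)$ consists of a matching $M\subseteq\A\times\T$ and a price $x_j\in[0,1]$ for each assigned task. Agent $i$ has utility $u_i=U_{i,j}(x_j)$ if $(i,j)\in M$, and $u_i=0$ if it is unmatched. The outcome is \emph{feasible} if every agent $i$ satisfies
\begin{align}
u_i&\ge0,\tag{Effort constraints}\\
u_i&\ge U_{i,j}(x_j)\quad\text{for every assigned task } j.\tag{EF constraints}
\end{align}

\paragraph{The principal's objectives.} Welfare and revenue are
\[
\Wel(M)=\sum_{(i,j)\in M}W_{i,j},\qquad \Rev(M,x)=\sum_{(i,j)\in M}q_{i,j}x_j .
\]
Let $W^*$ be the largest welfare of any matching. Since $\Wel=\Rev+\sum_iu_i$, every feasible outcome has $\Rev\le\Wel\le W^*$. The \emph{price of fairness} of a class of instances, for either objective, is the supremum of the ratio between $W^*$ and the best feasible value.

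\paragraph{Interests and heterogeneity.} Agent $i$ is \emph{interested} in task $j$ if $W_{i,j}>0$. Let $\E$ be the set of such pairs.

\begin{definition}
In a \emph{$(k,\Delta)$-instance}, each agent is interested in at most $k$ tasks, and $p_{i,j}\le\Delta\, p_{i',j}$ whenever both $i$ and $i'$ are interested in $j$. Here $k\ge1$ and $\Delta\ge1$.
\end{definition}

In our constructions, rewards are at most $1$, and every pair that is not listed has success probability $1$ and cost $2$. Such a pair cannot be matched and never causes envy. We write $H_t=\sum_{s=1}^t1/s$.

\section{A $\Delta$-Approximation for Welfare}

A \emph{linear market} is a bipartite graph of agents and tasks in which each edge $(i,j)$ has a value $W_{i,j}>0$ and a slope $q_{i,j}>0$. Every instance defines a linear market with edge set $\E$. For a price vector $y\ge0$, let
\[
u_i(y)=\max\Big\{0,\ \max_{j:(i,j)\in\E}\big(W_{i,j}-q_{i,j}y_j\big)\Big\}.
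\]

\begin{definition}
A matching $M\subseteq\E$ and prices $y\ge0$ form a \emph{competitive equilibrium} if
\begin{itemize}
\item[(E1)] $u_i(y)=W_{i,j}-q_{i,j}y_j$ for all $(i,j)\in M$, and $u_i(y)=0$ for every unmatched agent $i$;
\item[(E2)] $y_j=0$ for every unmatched task $j$.
\end{itemize}
\end{definition}

\begin{proposition}[Appendix~\ref{app:eq}]\label{prop:eq}
A competitive equilibrium of a linear market can be computed in polynomial time.
\end{proposition}

Both algorithms use the next lemma, whose second part is weak duality for matchings. Let $\bar q_j$ be the largest $q_{i,j}$ among the agents interested in $j$, and zero if there are none.

\begin{lemma}\label{lem:dual}
Let $y\ge0$.
\begin{itemize}
\item[(a)] If $M\subseteq\E$ and $y$ satisfy (E1), then $(M,y)$ is a feasible outcome.
\item[(b)] $W^*\le\sum_{i}u_i(y)+\sum_j\bar q_jy_j$.
\end{itemize}
\end{lemma}
\begin{proof}
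For $(i,j)\in M$, condition (E1) gives $y_j\le W_{i,j}/q_{i,j}\le1$. It also gives the effort constraints, and the EF constraints for pairs in $\E$. Every other pair has $U_{i,j}(y_j)\le W_{i,j}\le0$. This proves (a). For (b), take a maximum-welfare matching inside $\E$ and sum $W_{i,j}\le u_i(y)+\bar q_jy_j$ over its edges.
\end{proof}

\begin{theorem}\label{thm:welfare}
Given a $(k,\Delta)$-instance, a feasible outcome with welfare at least $W^*/\Delta$ can be computed in polynomial time.
\end{theorem}
\begin{proof}
Output a competitive equilibrium $(M,y)$. By (E2) and the definition of $\Delta$, we have $\sum_j\bar q_jy_j\le\Delta\Rev(M,y)$. By Lemma~\ref{lem:dual}, the outcome is feasible and
\[
W^*\le\sum_iu_i(y)+\Delta\Rev(M,y)\le\Delta\Wel(M).\qedhere
\]
\end{proof}

\section{A $(\Delta+\ln k+O(\sqrt\Delta))$-Approximation for Revenue}

A competitive equilibrium may leave the entire surplus to the agents. This section shows how much of it the principal can collect.

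\begin{theorem}\label{thm:revenue}
Given a $(k,\Delta)$-instance, a feasible outcome with revenue at least
\[
\frac{W^*}{\Delta+\ln k+4\sqrt\Delta+4}
\]
can be computed in polynomial time.
\end{theorem}

\paragraph{The market of copies.} We may assume that $k\le|\T|$ and that $\Delta$ is the smallest valid bound for the instance. Define the nondecreasing scales
\[
\theta_0=1,\qquad \theta_\ell=\lceil\sqrt\Delta\,\rceil\cdot\min\{\ell^2,k\}\quad(1\le\ell\le k).
\]
The algorithm has three steps.
\begin{enumerate}
\item Build a linear market with task set $\T$ and an agent $(i,\ell)$ for each $i\in\A$ and $0\le\ell\le k$. For each $(i,j)\in\E$, join $(i,\ell)$ to $j$ by an edge of value $W_{i,j}$ and slope $\theta_\ell q_{i,j}$.
\item Compute a competitive equilibrium of this market, with prices $y$. Let $M_\ell$ consist of the pairs $(i,j)$ such that copy $(i,\ell)$ is matched to $j$.
\item Among the outcomes $(M_\ell,\theta_\ell y)$ for $0\le\ell\le k$, return one with the largest revenue.
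\end{enumerate}
Write $R_\ell=\Rev(M_\ell,\theta_\ell y)$. Below, $u_i(\cdot)$ always refers to the original market.

\begin{lemma}\label{lem:copies}
Every outcome $(M_\ell,\theta_\ell y)$ is feasible. Moreover,
\begin{align}
\sum_iu_i(y)&\le\sum_{\ell=0}^{k-1}\Big(\frac{\theta_{\ell+1}}{\theta_\ell}-1\Big)R_\ell,\label{eq:util}\\
\sum_j\bar q_jy_j&\le\sum_{\ell=0}^{k}\frac{\Delta}{\theta_\ell}R_\ell.\label{eq:price}
\end{align}
\end{lemma}
\begin{proof}
Copy $(i,\ell)$ evaluates the prices $y$ exactly as agent $i$ evaluates $\theta_\ell y$. Hence $(M_\ell,\theta_\ell y)$ satisfies (E1) in the original market, and it is feasible by Lemma~\ref{lem:dual}(a).

Agent $i$ has $k+1$ copies and at most $k$ interests, so some copy $(i,\ell)$ is unmatched. Then $u_i(\theta_\ell y)=0$, and therefore $u_i(\theta_ky)=0$. It follows that
\[
u_i(y)=\sum_{\ell=0}^{k-1}\big(u_i(\theta_\ell y)-u_i(\theta_{\ell+1}y)\big).
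\]
If $i$ is unmatched in $M_\ell$, the $\ell$-th term is zero. If $(i,j)\in M_\ell$, then $u_i(\theta_\ell y)=W_{i,j}-\theta_\ell q_{i,j}y_j$ and $u_i(\theta_{\ell+1}y)\ge W_{i,j}-\theta_{\ell+1}q_{i,j}y_j$. The term is thus at most $\theta_{\ell+1}/\theta_\ell-1$ times the revenue $\theta_\ell q_{i,j}y_j$ of that pair. Summing over agents gives \eqref{eq:util}.

By (E2), each task $j$ with $y_j>0$ is assigned in exactly one $M_\ell$, say to $i$. Then $\bar q_jy_j\le(\Delta/\theta_\ell)\cdot\theta_\ell q_{i,j}y_j$. Summing over tasks gives \eqref{eq:price}.
\end{proof}

\begin{proofof}{Theorem~\ref{thm:revenue}}
The running time is polynomial by Proposition~\ref{prop:eq}. The coefficients in \eqref{eq:price} sum to
\[
\sum_{\ell=0}^k\frac\Delta{\theta_\ell}\le\Delta+\sqrt\Delta\sum_{\ell=1}^k\Big(\frac1{\ell^2}+\frac1k\Big)\le\Delta+3\sqrt\Delta .
\]
In \eqref{eq:util}, the coefficient for $\ell=0$ is at most $\sqrt\Delta$. It is at most $2/\ell+1/\ell^2$ for $1\le\ell<\sqrt k$, and zero for $\ell\ge\sqrt k$. These coefficients sum to at most
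\[
\sqrt\Delta+2\big(1+\ln\sqrt k\big)+2=\sqrt\Delta+\ln k+4 .
\]
Lemma~\ref{lem:dual}(b) now gives $W^*\le(\Delta+\ln k+4\sqrt\Delta+4)\max_\ell R_\ell$.
\end{proofof}

\paragraph{The price of fairness.} Even a principal with unlimited computing power must lose the sum of the two leading terms.

\begin{proposition}\label{prop:pof}
For $(k,\Delta)$-instances, the price of fairness for welfare is exactly $\Delta$. The price of fairness for revenue lies between $\Delta+\ln k-\ln\Delta-1$ and $\Delta+\ln k+4\sqrt\Delta+4$.
\end{proposition}
\begin{proof}
The upper bounds are Theorems~\ref{thm:welfare} and~\ref{thm:revenue}. For the lower bounds, we may take $\Delta$ rational by continuity. Take $k$ tasks of reward $1$. We specify agents by their utilities, which determine their probabilities and costs. Each task $j$ has an \emph{expert} with utility $(1-\eps)/k-x_j$ and a \emph{guard} with utility $(1/k-x_j)/\Delta$, both interested only in $j$. For $t=1,\dots,\lfloor k/\Delta\rfloor$, a \emph{generalist} has utility $(1/t-x_j)/\Delta$ for every task $j$.

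No expert is matched in a feasible outcome, since its guard would envy it. The revenue is therefore $1/\Delta$ times the sum of the prices of the assigned tasks. Let $\tau$ be the smallest such price. By envy-freeness, every matched generalist holds a task of price $\tau$. If $\tau\le1/k$, then all assigned tasks have price at most $1/k$. Otherwise only generalists with $t\le1/\tau$ are matched. In both cases the revenue is at most $1/\Delta$.

Assigning tasks to all generalists and the remaining tasks to their experts shows that
\[
\Delta W^*\ge H_{\lfloor k/\Delta\rfloor}+(1-\eps)(\Delta-1)\ge\ln(k/\Delta)+(1-\eps)(\Delta-1).
\]
For welfare, keep only one task with its expert and guard. The ratio is then at least $(1-\eps)\Delta$. Let $\eps\to0$.
\end{proof}

\paragraph{General demands.} Suppose that agent $i$ may receive up to $b_i\le|\T|$ tasks, and values a bundle by the largest total utility it can obtain from at most $b_i$ of its tasks. The case $b_i=|\T|$ is the general setting of \citet{CCY26}.

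\begin{corollary}
Theorems~\ref{thm:welfare} and~\ref{thm:revenue} hold for arbitrary capacities $b_i$.
\end{corollary}
\begin{proof}
Replace agent $i$ by $b_i$ identical unit-demand agents. This preserves $k$, $\Delta$ and the first best. In a feasible outcome these agents have a common utility $u_i\ge0$, and no assigned task offers them more. After merging them, agent $i$ has utility $b_iu_i$ and values every other bundle at no more than $b_iu_i$.
\end{proof}

\section{Tight Hardness for $3$-Interest Instances}

In this section, we show that the factor $\Delta$ is unavoidable for both objectives as soon as three interests are allowed.

\begin{theorem}\label{thm:three}
Fix $1\le\Delta'<\Delta$. Given a $(3,\Delta)$-instance and a number $K$, it is NP-hard to distinguish the case where some feasible outcome has revenue at least $K$ from the case where every feasible outcome has welfare less than $K/\Delta'$.
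\end{theorem}

Since $\Rev\le\Wel$, the theorem rules out a $\Delta'$-approximation for either objective.

\paragraph{Label Cover.} An instance consists of a bipartite graph $(V,E)$, an alphabet $\Sigma$, and, for each edge $e$, a nonempty set $\Pi_e$ of allowed assignments of labels to its two endpoints. We use the standard consequence of the PCP theorem \citep{ALMSS98}, in its bounded-occurrence form \citep{Feige98}, and the parallel repetition theorem \citep{Raz98}. There is an absolute constant $c$ such that, for every fixed $D\ge2$, the following cases are NP-hard to distinguish on instances whose alphabet size and maximum degree are at most $D^c$:
\begin{itemize}
\item \textsf{Yes case}: some labeling satisfies every edge;
\item \textsf{No case}: every labeling satisfies at most a $D^{-5}$ fraction of the edges.
\end{itemize}

\paragraph{Profiles and options.} Let $D$ be a power of two. By adding unused labels, assume that $\Sigma$ is a field of characteristic two with $D^2\le|\Sigma|\le D^{O(1)}$. Fix $\Sigma_0\subseteq\Sigma$ of size $|\Sigma|/D$. Let $\mathcal F$ be the family of the $|\Sigma|^2$ sets $\{a:\beta a+\beta'\in\Sigma_0\}$ for $\beta,\beta'\in\Sigma$, counted with multiplicity. A random set in $\mathcal F$ contains each label with probability $1/D$, and these events are pairwise independent.

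A \emph{profile} is a pair $\pi=(e,T)$ in $\Prof=E\times\mathcal F$. Its \emph{options} are the pairs $(\pi,\sigma)$ with $\sigma\in\Pi_e$. An option $(\pi',\sigma')$ is \emph{visible} to $\pi=(e,T)$ if $\sigma'$ assigns a label in $T$ to an endpoint of $e$.

\begin{lemma}\label{lem:lc}
\begin{itemize}
\item[(a)] In the \textsf{Yes case}, one can choose an option of each profile, and a set $\Prof_0$ of at least $(1-2/D)|\Prof|$ profiles, so that no chosen option is visible to a profile in $\Prof_0$.
\item[(b)] In the \textsf{No case}, let $f$ be any function from options to $\mathbb R\cup\{\infty\}$. Then all but at most $3|\Prof|/D$ profiles $\pi$ satisfy
\begin{equation}\label{eq:typical}
\min\{f(o):o\text{ is visible to }\pi\}\le\min\{f(o):o\text{ is an option of }\pi\},
\end{equation}
where an empty minimum is $\infty$.
\end{itemize}
\end{lemma}
\begin{proof}
For (a), choose the options that agree with a satisfying labeling. Let $\Prof_0$ contain the profiles $(e,T)$ for which $T$ avoids the labels of both endpoints of $e$.

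For (b), let $f_v(a)$ be the minimum of $f$ over the options that assign label $a$ to vertex $v$. Let $L_v$ consist of $D^2$ labels with the smallest values of $f_v$. Call an edge $e$ \emph{covered} if some $\sigma\in\Pi_e$ has $\sigma(v)\in L_v$ at both endpoints. Choosing each label at random from its list satisfies a covered edge with probability at least $D^{-4}$. Hence at most a $1/D$ fraction of the edges are covered. For random $T\in\mathcal F$, the size $|T\cap L_v|$ has mean $D$ and variance at most $D$. By Chebyshev's inequality, it is zero with probability at most $1/D$.

Thus, for all but a $3/D$ fraction of the profiles $\pi=(e,T)$, the edge $e$ is not covered and $T$ meets the lists of both endpoints. Take any option $(\pi,\sigma)$ of such a profile. Some endpoint $v$ has $\sigma(v)\notin L_v$. For $a\in T\cap L_v$ we have $f_v(a)\le f_v(\sigma(v))\le f(\pi,\sigma)$, and every option that assigns $a$ to $v$ is visible to $\pi$. This proves \eqref{eq:typical}.
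\end{proof}

\begin{proofof}{Theorem~\ref{thm:three}}
By decreasing $\Delta$ slightly, we may assume that it is rational. Let $D$ be a large constant power of two, and let $B=2D|\Sigma|^2$.

\paragraph{Construction.} There are $D$ layers. For $t=1,\dots,D$, layer $t$ contains $B^t$ \emph{units} for each profile. A unit of profile $\pi$ in layer $t$ has a \emph{main task} $J$ with reward $r=B^{-t}$. We call $r$ the \emph{weight} of the unit. The unit also has the following \emph{small tasks}:
\begin{itemize}
\item a fallback task $F$;
\item option tasks $o_1,\dots,o_S$, one for each option of $\pi$, and connectors $d_0,\dots,d_{S-1}$;
\item alarms $a_1,\dots,a_P$, where $v_1,\dots,v_P$ lists all option tasks in layers before $t$ whose options are visible to $\pi$. Possibly $P=0$.
\end{itemize}
Each small task has reward $\xi=B^{-D}/(2\Delta m)$, where $m$ is the total number of tasks. The agents of the unit and their interests are listed below; the nonexistent tasks $a_0$ and $d_S$ are omitted.
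\[
\begin{array}{l|l}
\text{agent}&\text{interests}\\\hline
\text{expert } h& J,\ F,\ a_P\\
\text{guard } z_0& J,\ d_0\\
\text{selector } z_s\quad(1\le s\le S)& d_{s-1},\ o_s,\ d_s\\
\text{monitor } w_s\quad(1\le s\le P)& a_{s-1},\ v_s,\ a_s
\end{array}
\]
Every listed pair with a small task has success probability $1$ and cost $0$. On the main task,
\[
p_{h,J}=1,\qquad c_{h,J}=\frac r2,\qquad p_{z_0,J}=\frac1\Delta,\qquad c_{z_0,J}=\frac r{2\Delta}-\xi .
\]
At share $\alpha_J$, the main task gives the expert utility $(\alpha_J-\frac12)r$ and the guard utility $\xi+(\alpha_J-\frac12)r/\Delta$. This is a $(3,\Delta)$-instance, and it has polynomial size because $B^D$ is a constant. The units of one profile in one layer have total weight $1$.

\paragraph{\textsf{Yes case}.} Apply Lemma~\ref{lem:lc}(a). In a unit with profile in $\Prof_0$, let $o_s$ be the task of the chosen option. Assign $J$ to $h$ at share $1/2$, assign $d_0,\dots,d_{s-1}$ to $z_0,\dots,z_{s-1}$ respectively, and assign $o_s$ to $z_s$. In every other unit, assign $F$ to $h$ and each $a_s$ to $w_s$. All assigned small tasks have share $1$.

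An agent who holds a small task has utility $\xi$. No small task offers more, and an assigned main task offers its guard exactly $\xi$. Every remaining agent has utility zero and is interested in no task held by someone else. For the monitors of profiles in $\Prof_0$, this is because no chosen option is visible to them. The outcome is therefore feasible, and its revenue is at least
\[
K=\frac12\cdot D\cdot\Big(1-\frac2D\Big)|\Prof|=\frac{|\Prof|}2(D-2).
\]

\paragraph{\textsf{No case}.} Fix a feasible outcome. A small task is \emph{active} if it is assigned with a positive share. Every agent interested in an active task has positive utility. A unit is \emph{successful} if its expert holds its main task, and \emph{clean} if none of its monitors holds an option task.

\emph{Step 1: in a successful unit, $a_P$ is not active and some $o_s$ is active.} The expert's effort constraint gives $\alpha_J\ge1/2$. The guard needs utility at least $\xi+(\alpha_J-\frac12)r/\Delta$, and $d_0$ provides at most $\xi$. Hence $\alpha_J=1/2$, and the guard holds $d_0$, which is active. The expert has utility zero, so $a_P$ is not active. Let $s\le S$ be the largest index such that $d_{s-1}$ is active and held by $z_{s-1}$. Then $z_s$ has positive utility and holds an active task other than $d_{s-1}$. By the maximality of $s$, that task is $o_s$.

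\emph{Step 2: in a clean successful unit, no $v_s$ is active.} Otherwise the set $Z$ of indices $s$ for which $w_s$ has positive utility is nonempty. Since the unit is clean, each of these monitors holds an active alarm. An alarm $a_s$ can be active only if $s\in Z$. Moreover, $a_s$ is not active for $s=\max Z$: if $s<P$, this is because $w_{s+1}$ has utility zero, and if $s=P$, it follows from Step 1. So $|Z|$ monitors hold at most $|Z|-1$ tasks, a contradiction.

\emph{Step 3: the successful units have total weight at most $5|\Prof|$.} The number of units in layer $t$ that are not clean is at most the number of option tasks in earlier layers, which is at most
\[
|\Prof|\,|\Sigma|^2\sum_{t'<t}B^{t'}\le2|\Prof|\,|\Sigma|^2B^{t-1}=\frac{|\Prof|B^t}D .
\]
Over all $D$ layers, these units have weight at most $|\Prof|$.

For an option $o$, let $f(o)$ be the first layer containing an active task for $o$, or $\infty$ if there is none. By Lemma~\ref{lem:lc}(b), the units of the profiles that violate \eqref{eq:typical} have weight at most $3|\Prof|$. Let $\pi$ satisfy \eqref{eq:typical}, and let $t$ be the first layer with a successful unit of $\pi$, if there is one. By Step 1, some option of $\pi$ has $f\le t$. By \eqref{eq:typical}, an option visible to $\pi$ has an active task in layer $t$ or earlier. By Step 2, no clean unit of $\pi$ in a later layer is successful. The clean successful units of $\pi$ therefore have weight at most $1$. Adding the three bounds completes this step.

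\paragraph{Gap.} A main task contributes welfare $r/2$ in a successful unit, and at most $r/(2\Delta)+\xi$ otherwise. A small task contributes at most $\xi$. All units together have weight $D|\Prof|$, so in the \textsf{No case} the welfare is at most
\[
\frac{5|\Prof|}2+\frac{D|\Prof|}{2\Delta}+m\xi\le\frac{|\Prof|}2\Big(\frac D\Delta+6\Big).
\]
The ratio of $K$ to this bound is $(D-2)/(D/\Delta+6)$, which exceeds $\Delta'$ for large $D$.
\end{proofof}

\section{Connection to Envy-Free Pricing}

In envy-free pricing with unit supply, buyer $i$ has a monotone valuation $v_i$ on bundles of items, with $v_i(\emptyset)=0$. The seller sets nonnegative item prices and allocates disjoint bundles, so that each buyer's bundle maximizes value minus price. Items may remain unsold. Buyer $i$ is interested in item $j$ if $v_i(\{j\})>0$. For unit-demand buyers, this is the contract problem with a common success probability and a common reward \citep{CCY26}, so Theorem~\ref{thm:revenue} gives the ratio $\ln k+9$.

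A direct argument gives a sharper bound for all \emph{gross substitutes} buyers. For such a buyer, after some prices rise, any demanded bundle can be replaced by a demanded bundle that retains its items whose prices did not change. Let $W(S)$ be the optimal welfare from the item set $S$. We use three known facts. Gross substitutes valuations are submodular \citep{GS99}. When only $S$ is for sale, the prices $W(S)-W(S\setminus\{j\})$ make every optimal allocation envy-free, with all items of positive price sold \citep{GS99}. An optimal allocation can be computed in polynomial time with value queries \citep[see][]{PL17}.

\begin{theorem}\label{thm:pricing}
Suppose that every buyer has a gross substitutes valuation and is interested in at most $k$ items. An envy-free pricing with revenue at least $W(\T)/(1+\ln k)$ can be computed in polynomial time, where $\T$ is the set of items.
\end{theorem}
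\begin{proof}
Let $w_j=\max_iv_i(\{j\})$ and $w(S)=\sum_{j\in S}w_j$. By submodularity, item $j$ adds at most $w_j$ to the value of any bundle. Discard the items with $w_j=0$. We return the best of the following candidates, and denote its revenue by $R$.

The first candidate prices every item $j$ at $w_j$, so that no bundle has positive utility. Associate each item with a buyer who values it at $w_j$, and sell to each buyer the most expensive of its at most $k$ associated items. This shows that $R\ge w(\T)/k$.

For the other candidates, start with $S=\T$ and repeat the following until $S$ is empty. Price each $j\in S$ at $m_j=W(S)-W(S\setminus\{j\})$ and each $j\notin S$ at $w_j$. With an optimal allocation of $S$, this is an envy-free candidate of revenue $\sum_{j\in S}m_j\le R$. Then remove from $S$ an item $j$ minimizing $m_j/w_j$. The removal decreases $W(S)$ by
\[
m_j\le w_j\min\Big\{1,\frac R{w(S)}\Big\}\le\int_{w(S)-w_j}^{w(S)}\min\Big\{1,\frac Rz\Big\}\,dz .
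\]
Summing over all removals gives $W(\T)\le\int_0^{kR}\min\{1,R/z\}\,dz=(1+\ln k)R$.
\end{proof}

Against the welfare benchmark, the construction in Proposition~\ref{prop:pof} with $\Delta=1$ shows that no ratio below $H_k$ is possible. The next theorem shows that efficient algorithms do little better against the optimal revenue.

\begin{theorem}\label{thm:logk}
There is an absolute constant $C$ such that, for every sufficiently large fixed $k$, it is NP-hard to approximate the optimal revenue of a $(k,1)$-instance within $\ln k-C\ln\ln k$. The same holds for unit-demand, unit-supply envy-free pricing with at most $k$ interests per buyer.
\end{theorem}
\begin{proof}
We use the profiles of Lemma~\ref{lem:lc}, with $D$ the smallest power of two that is at least $\ln^2k$. The integer $\Lambda$ is chosen below.

\paragraph{Construction.} For each profile $\pi$ and each $t\in\{1,\dots,\Lambda\}$, create an agent $(\pi,t)$. For each option $o$ and each such $t$, create a task $(o,t)$. Agent $(\pi,t)$ is interested in the tasks $(o,t)$ where $o$ is an option of $\pi$, and in all tasks $(o,t')$ where $o$ is visible to $\pi$. All rewards and success probabilities are $1$. The agent has cost $1-1/t$ on each task of interest, so its utility at price $x$ is $1/t-x$.

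The degrees, $|\Sigma|$ and $|\mathcal F|$ are all $D^{O(1)}$. Hence each agent has at most $D^{c'}\Lambda$ interests, for an absolute constant $c'$. Set $\Lambda=\lfloor k/D^{c'}\rfloor$, so that $H_\Lambda=\ln k-O(\ln\ln k)$.

\paragraph{\textsf{Yes case}.} Give agent $(\pi,t)$ the task $(o,t)$, where $o$ is the chosen option of $\pi$. Its price is $1/t$ if $\pi\in\Prof_0$, and $1/\Lambda$ otherwise. Agents of the first kind are interested in no other assigned task. Agents of the second kind hold a task of minimum price. The outcome is feasible and has revenue at least $(1-2/D)H_\Lambda|\Prof|$.

\paragraph{\textsf{No case}.} Fix a feasible outcome. Let $f(o)$ be the smallest price of an assigned task $(o,t)$, or $\infty$ if there is none. Let $\pi$ satisfy \eqref{eq:typical}, and let $\tau$ be the left side of that inequality. A task held by an agent $(\pi,t)$ has price at least $\tau$ by \eqref{eq:typical}, and at most $\tau$ by envy-freeness. The effort constraint requires $\tau\le1/t$, so the agents of $\pi$ yield total revenue at most $1$. Every other profile yields at most $H_\Lambda$. The revenue is thus at most $(1+3H_\Lambda/D)|\Prof|$.

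\paragraph{Gap.} The ratio between the two cases is at least
\[
H_\Lambda\Big(1-\frac2D-\frac{3H_\Lambda}D\Big)=H_\Lambda-O(1)=\ln k-O(\ln\ln k).
\]
For pricing, let buyer $(\pi,t)$ value its items of interest at $1/t$ and all others at zero. A feasible outcome becomes an envy-free pricing when unassigned items are priced at $1$. Conversely, an envy-free pricing becomes a feasible outcome when sales of value zero are canceled. Both transformations preserve revenue.
\end{proof}

\appendix
\section{Computing a Competitive Equilibrium}\label{app:eq}

We prove Proposition~\ref{prop:eq}. Following \citet{ABR19}, we start from high prices and measure progress by the product of the slopes in the current matching. Lemma~\ref{lem:improve} makes this product grow geometrically.

Assume that the market has an edge, and add isolated vertices so that there are $N$ agents and $N$ tasks. Let $q_0$ be half the smallest slope. Between every agent and every task, add an \emph{auxiliary} edge of value $0$ and slope $q_0$; parallel edges are allowed. Let $\hat u_i(x)$ be the maximum of $W_e-q_ex_j$ over all edges $e=(i,j)$ at $i$. An edge is \emph{tight} at $x$ if it attains this maximum. A vector $x\ge0$ \emph{supports} a perfect matching $\mu$ if all edges of $\mu$ are tight at $x$. Write $Q(\mu)=\prod_{e\in\mu}q_e$ and $\rho=1/(20N)$.

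\begin{lemma}\label{lem:improve}
Given $\mu$ and a strictly positive rational vector $x$ supporting it, one can compute in polynomial time a perfect matching $\mu'$ and a vector $x'$ supporting it, such that $\min_jx'_j=0$ or $Q(\mu')\ge(1+\rho)Q(\mu)$.
\end{lemma}
\begin{proof}
For a vector $\delta$ with $0<\delta_j\le x_j$ for all $j$, let $\gamma_i(\delta)=\hat u_i(x-\delta)-\hat u_i(x)$. This function is convex, piecewise linear and nondecreasing. For an edge $e=(i,j)$,
\begin{equation}\label{eq:gain}
\gamma_i(\delta)\ge q_e\delta_j\ \text{ if $e$ is tight at } x,\qquad
\gamma_i(\delta)\le q_e\delta_j\ \text{ if $e$ is tight at } x-\delta .
\end{equation}
In particular, $\gamma_i(\delta)>0$ and $\prod_i\gamma_i(\delta)\ge Q(\mu)\prod_j\delta_j$. Define
\[
G(\delta)=(1+10\rho)\sum_j\ln\delta_j-\sum_i\ln\gamma_i(\delta)\ \le\ 10\rho\sum_j\ln\delta_j-\ln Q(\mu).
\]
We start at $\delta=x$ and only increase $G$. By the displayed bound, both the total increase of $G$ and every $|\ln\delta_j|$ remain polynomially bounded.

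\paragraph{Local search.} Given $\delta$, write $z_j=\delta'_j/\delta_j$ and $g_i=\gamma_i(\delta')/\gamma_i(\delta)$. By linear programming, find $\delta'$ maximizing
\[
\Psi=\sum_j\big[(1+10\rho)(z_j-1)-2\rho|z_j-1|\big]-\sum_i(g_i-1)
\]
subject to $\delta'\le x$ and $|z_j-1|\le\rho$ for all $j$. The choice $\delta'=\delta$ shows that the optimum is nonnegative. For $|z-1|\le\rho$, we have $\ln z\ge z-1-\frac23\rho|z-1|$. Since $1+10\rho\le\frac32$,
\[
G(\delta')-G(\delta)\ge\Psi+\rho\sum_j|z_j-1|+\sum_i(g_i-1-\ln g_i).
\]
If some $|z_j-1|$ or $|g_i-1|$ is at least $\rho$, this gain is at least $\rho^2/3$. In that case, round each $\delta'_j$ down to $O(\log(2N))$ significant bits, changing its logarithm by at most $\rho^2/(12N)$, and repeat from the rounded vector. Rounding increases no $\gamma_i$, so the net gain is at least $\rho^2/6$.

After polynomially many iterations on numbers of polynomial length, we obtain a maximizer $\delta'$ with all $|z_j-1|<\rho$ and all $|g_i-1|<\rho$. Let $x'=x-\delta'$, and let $\Gamma$ be the set of edges tight at $x'$.

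\paragraph{The graph $\Gamma$ has a perfect matching.} Otherwise some set $A$ of agents has a neighborhood $T$ in $\Gamma$ with $|T|\le|A|-1$. Multiply $\delta'_j$ by $1-\eps$ for $j\in T$, with $\eps>0$ small. By \eqref{eq:gain}, each $g_i$ with $i\in A$ falls by at least $\eps g_i\ge\eps(1-\rho)$, and no other $g_i$ rises. For $j\in T$, the $j$-th bracket of $\Psi$ falls by at most $\eps(1+\rho)(1+12\rho)\le\eps(1+14\rho)$. Thus $\Psi$ rises by at least $\eps(1-15\rho N)>0$, a contradiction.

\paragraph{Progress.} If $\min_jx'_j=0$, we are done. Otherwise fix a perfect matching of $\Gamma$, and draw an arc $j'\to j$ whenever the owner of $j'$ has an edge of $\Gamma$ to $j$. Let $X$ be a strongly connected component with no entering arc. Every edge of $\Gamma$ into $X$ comes from an owner of a task in $X$. Every such edge also lies in a perfect matching of $\Gamma$, obtained by reassigning along a directed cycle in $X$, possibly a loop.

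Suppose that every edge $e=(i,j)\in\Gamma$ with $j\in X$ has $q_e\delta'_j\le(1+\rho)\gamma_i(\delta')$. Multiply $\delta'_j$ by $1+\eps$ for $j\in X$, which is allowed for small $\eps$ because $x'$ is strictly positive. Only the $|X|$ owners have their $g_i$ increased, each by at most $\eps(1+\rho)^2$. Each of the $|X|$ brackets rises by at least $\eps(1-\rho)(1+8\rho)$, which is larger. This contradicts optimality.

Hence some perfect matching $\mu'\subseteq\Gamma$ contains an edge with $q_e\delta'_j>(1+\rho)\gamma_i(\delta')$. Applying \eqref{eq:gain} to its other edges gives
\[
Q(\mu')\prod_j\delta'_j\ge(1+\rho)\prod_i\gamma_i(\delta')\ge(1+\rho)Q(\mu)\prod_j\delta'_j .\qedhere
\]
\end{proof}

\begin{proofof}{Proposition~\ref{prop:eq}}
When all prices equal $\max_eW_e/q_0$, every auxiliary edge is tight. Start with a perfect matching $\mu$ of auxiliary edges. The vectors supporting a given $\mu$ form a polyhedron defined by the input data, so linear programming finds one whose length is polynomial in the input alone. If it has a zero coordinate, stop. Otherwise apply Lemma~\ref{lem:improve}, stop if $x'$ has a zero coordinate, and repeat with $\mu'$ if not. Since $q_0^N\le Q(\mu)\le(\max_eq_e)^N$, there are polynomially many rounds.

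We end with a perfect matching supported by a vector $y$ with $\min_jy_j=0$. The best auxiliary edge of each agent has utility zero, so $\hat u_i(y)=u_i(y)$. An auxiliary edge $(i,j)$ is then tight only if $y_j=0$ and $u_i(y)=0$. Deleting the auxiliary edges from the matching gives (E1) and (E2).
\end{proofof}

\end{document}
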